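\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\bm{\mathcal{S}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dto}{\stackrel{D}{\longrightarrow}}

\title{A short proof of the central limit theorem for\\
Hotelling's $T^2$ statistic under large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pan and Zhou that Hotelling's $T^2$
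statistic is asymptotically normal when the dimension grows in proportion to
the sample size. The proof uses orthogonal projections and one application of
the martingale central limit theorem.
\end{abstract}

\section{Introduction and main results}

The spectral theory of large sample covariance matrices, which began with
Mar\v{c}enko and Pastur \cite{MP}, includes the central limit theorems (CLT)
of Bai and Silverstein \cite{BS} for eigenvalue statistics and of Bai, Miao
and Pan \cite{BMP} for eigenvector statistics. These results rest on the
analysis of resolvents. Another line of work exposes the rows of a random
matrix one at a time and measures the distance from each row to the span of the
earlier ones. This is Girko's method of perpendiculars \cite{Gir}; see
\cite{NV,BPZ} for determinants and \cite{DD} for the sample precision matrix.
The present paper follows the second line.

Let $\bs_j=(X_{1j},\ldots,X_{pj})^T$, $j=1,\ldots,n$, be the observations, and
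put
\[
\bar\bs=\frac1n\sum_{j=1}^n\bs_j,\qquad
\cS=\frac1n\sum_{j=1}^n(\bs_j-\bar\bs)(\bs_j-\bar\bs)^T .
\]
Hotelling's statistic \cite{Hot} for testing that the mean equals $\bm\mu_0$ is
\[
T^2=n(\bar\bs-\bm\mu_0)^T\cS^{-1}(\bar\bs-\bm\mu_0).
\]
We set $T^2=0$ if $\cS$ is singular. For normal data, a multiple of $T^2$ has
an $F$ distribution.

Pan and Zhou \cite{PZ} proved a CLT for $T^2$ when $p/n\to c\in(0,1)$ and the
entries are i.i.d.\ with a finite fourth moment. They deduced it from a CLT for
$\bar\bs^Tf(\cS)\bar\bs$ with $f$ analytic, which in turn came from the weak
convergence of a resolvent process on a contour. Recently Li, Pan and Zhou
\cite{LPZ} reached the same limit for $T^2$ under the weaker tail condition
$x^{5/2}P(|X_{11}|>x)\to0$. They first treat symmetric entries, by inserting
random signs and proving that the diagonal of a projection matrix concentrates.
They then pass to general entries through truncation, smoothing and a
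row-by-row Lindeberg comparison with a symmetrized array.

Our purpose is to prove the theorem of \cite{PZ} directly, in the following
form.

\begin{theorem}\label{th1}
Suppose that:
\begin{enumerate}
\item[(1)] for each $n$, the $X_{ij}=X_{ij}^n$, $i\le p$, $j\le n$, are
independent real random variables with mean $\mu$, variance $1$ and
$E(X_{ij}-\mu)^4\le K$, where $K$ does not depend on $n$;
\item[(2)] $p\to\infty$ as $n\to\infty$, and $c_n=p/n$ satisfies
$\limsup c_n<1$.
\end{enumerate}
Then $\cS$ is invertible with probability tending to one and, for
$\bm\mu_0=(\mu,\ldots,\mu)^T$,
\[
\frac{\sqrt n}{\sqrt{2c_n(1-c_n)^{-3}}}
\biggl(\frac{T^2}{n}-\frac{c_n}{1-c_n}\biggr)\dto N(0,1).
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{PZ} is the case of identically distributed entries with
$c_n\to c\in(0,1)$. The normalization there is $EX_{11}^2=1$; this makes no
difference, since $T^2$ is unchanged by a common shift and rescaling of the
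entries and of $\bm\mu_0$. If the law varies with $n$, its fourth moment is
understood to stay bounded, as in the proof in \cite{PZ}. Without some
uniformity, all entries could vanish with probability tending to one. We
neither use nor reprove the CLT of \cite{PZ} for general $f$.
\end{remark}

From now on we take $\mu=0$. Let $\bx_k=(X_{k1},\ldots,X_{kn})^T$ be the $k$th
\emph{row} of the data, and let $\one=(1,\ldots,1)^T\in\mathbb R^n$. Denote by
$\br_k$ the component of $\one$ orthogonal to $\bx_1,\ldots,\bx_k$, with
$\br_0=\one$, and put
\begin{equation}\label{defD}
D_k=\|\br_k\|^2=\min_{\bb\in\mathbb R^k}
\sum_{j=1}^n\Bigl(1-\sum_{i=1}^kb_iX_{ij}\Bigr)^2 .
\end{equation}
The matrix $\cS$ is invertible exactly when $\one,\bx_1,\ldots,\bx_p$ are
linearly independent, and then
\begin{equation}\label{TD}
\frac{D_p}{n}=\min_{\bb\in\mathbb R^p}
\bigl\{(1-\bb^T\bar\bs)^2+\bb^T\cS\bb\bigr\}=\frac1{1+T^2/n},
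\end{equation}
the minimum being attained at $\bb=\cS^{-1}\bar\bs/(1+T^2/n)$. So it is enough
to study $D_p$. The key fact is that $\br_k$, whose squared length is of order
$n$, is flat: none of its coordinates is comparable to its length. We write
$\|\cdot\|_\infty$ for the largest absolute value of a coordinate.

\begin{lemma}\label{flat}
Assume condition (1) of Theorem \ref{th1} with $\mu=0$, and let $p\le\gamma n$
with $\gamma<1$. There is a constant $C$, depending only on $K$ and $\gamma$,
such that
\[
E\|\br_k\|_\infty^2\le Cn^{3/4},\qquad 0\le k\le p .
\]
\end{lemma}

\begin{remark}
Identity (\ref{TD}) and the recursion (\ref{rec}) below amount to Roy's
step-down factorization \cite{Roy}. Both are also used in \cite{LPZ}, which is
the closest work to ours; see Section 2.4 there. That paper proves flatness by
a leave-one-out identity and a recursive fourth-moment estimate. It then
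combines a normal approximation with convergence of fourth moments to control
the increments of the recursion in $L^2$, and our Section \ref{sec:tail} is a
version of that step.

Two things are new here, to our knowledge. The first is the proof of Lemma
\ref{flat}, which deletes blocks of observations and needs only a law of large
numbers for $D_k$. The second is the direct passage from the recursion to the
martingale CLT, with no symmetric case, no comparison array and no truncated
data matrix. We do not recover the weaker tail condition of \cite{LPZ}.
\end{remark}

Section \ref{sec:mart} approximates $\log D_k$ by a martingale. Section
\ref{sec:flat} proves Lemma \ref{flat} and draws its consequences, and Section
\ref{sec:proof} proves Theorem \ref{th1}. The three textbook results that we
use are stated in the Appendix. Throughout, $1\le p\le\gamma n$ for a fixed
$\gamma<1$, and $C$ denotes a constant that depends only on $K$ and $\gamma$
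and may change from line to line.

\section{A martingale approximation}\label{sec:mart}

\subsection{Outline of the argument}

Exposing the row $\bx_k$ divides $D_{k-1}$ by $1+\xi_k/V_k$. Here $\xi_k$ is
the square of a linear form in $\bx_k$ and has conditional mean one, while
$V_k$ is close to $n-k$. Thus $\log((n-k)/D_k)$ is close to the martingale
$\sum_{i\le k}(\xi_i-1)/(n-i)$. Lemma \ref{approx} bounds the error, and we
use it twice. The first use gives a law of large numbers for $D_k$, from which
Lemma \ref{flat} follows. Flatness makes the linear forms nearly normal. This
identifies the variance of the martingale and shows, by a second use of Lemma
\ref{approx}, that the error is negligible in the CLT.

\subsection{Notation and estimates}

Let $\cF_k=\sigma(\bx_1,\ldots,\bx_k)$, $E_k=E(\cdot\mid\cF_k)$ and $m_k=n-k$,
so that $(1-\gamma)n\le m_k\le n$ for $k\le p$. Let $1\le k\le p$. If
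$\one,\bx_1,\ldots,\bx_{k-1}$ are linearly independent, put
$\bu_k=\br_{k-1}/\|\br_{k-1}\|$, and let $\bQ_k$ be the orthogonal projection
onto the orthogonal complement of these $k$ vectors. Otherwise put
$\bu_k=\one/\sqrt n$, and let $\bQ_k$ be a fixed orthogonal projection of rank
$m_k$. In both cases $\bu_k$ is a unit vector, $\bQ_k$ has rank $m_k$, and both
are $\cF_{k-1}$-measurable. Define
\[
\xi_k=(\bu_k^T\bx_k)^2,\qquad V_k=\bx_k^T\bQ_k\bx_k,\qquad
\delta_k=\frac{V_k}{m_k}-1 .
\]
Then $E_{k-1}\xi_k=1$ and $E_{k-1}\delta_k=0$. We claim that
\begin{gather}
|E_{k-1}\xi_k^2-3|\le C\|\bu_k\|_\infty^2\le C,\qquad
E_{k-1}\delta_k^2\le\frac Cn,\qquad
|E_{k-1}(\xi_k\delta_k)|\le\frac Cn,\label{mom}\\
P(\delta_k<-1/2\mid\cF_{k-1})\le\frac C{n^2}.\label{low}
\end{gather}
To prove this, condition on $\cF_{k-1}$ and drop the index $k$, writing
$\bx=(X_1,\ldots,X_n)^T$.

The variables $X_j^2-1$ and $X_iX_j$, $i<j$, are pairwise orthogonal in $L^2$.
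Hence, for symmetric matrices $\bA$ and $\bB$,
\[
\operatorname{Cov}(\bx^T\bA\bx,\bx^T\bB\bx)
=2\tr\bA\bB+\sum_{j}(EX_j^4-3)A_{jj}B_{jj}.
\]
The choices $(\bA,\bB)=(\bu\bu^T,\bu\bu^T)$, $(\bQ,\bQ)$ and $(\bu\bu^T,\bQ)$
give the three bounds in (\ref{mom}), because $0\le Q_{jj}\le1$ and
$\tr\bQ=m$.

For (\ref{low}), let $Y_j=\min(X_j^2,K)$. Since $X_j^2-Y_j\le X_j^4/(4K)$, we
have $EY_j\ge3/4$. Therefore
\[
V\ge\frac{3m}4+\sum_{j=1}^nd_j,\qquad
d_j=Q_{jj}(Y_j-EY_j)+2X_j\sum_{i<j}Q_{ij}X_i .
\]
The $d_j$ are martingale differences. They satisfy $Ed_j^4\le CQ_{jj}^2$,
because $E(\sum_i a_iX_i)^4\le(K+3)(\sum_i a_i^2)^2$ and
$\sum_iQ_{ij}^2=Q_{jj}\le1$. Lemma \ref{burk} gives $E(\sum_jd_j)^4\le Cm^2$.
By Markov's inequality, $P(V<m/2)\le P(\sum_jd_j<-m/4)\le Cm^{-2}$, which is
(\ref{low}).

\subsection{The simplification of $\log D_k$}

Let $\Omega_n$ be the event that $\delta_k\ge-1/2$ for all $k\le p$. By
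(\ref{low}),
\begin{equation}\label{good}
P(\Omega_n^c)\le C/n .
\end{equation}
Put $F_k=\xi_k/(1+\delta_k)$ if $\delta_k\ge-1/2$ and $F_k=0$ otherwise, and
let $\eta_k=F_k-\xi_k$. Checking the two cases shows that
\begin{equation}\label{eta}
|\eta_k|\le\xi_k\min(1,2|\delta_k|),\qquad
\eta_k=-\xi_k\delta_k-\eta_k\delta_k-\xi_kI(\delta_k<-1/2).
\end{equation}
In particular, $EF_k^2\le C$ and
\[
\varepsilon_n:=\max_{k\le p}(E\eta_k^2)^{1/2}\le C .
\]

\begin{lemma}\label{approx}
On $\Omega_n$ the vectors $\one,\bx_1,\ldots,\bx_p$ are linearly independent
and, for $k\le p$,
\[
\log\frac{n-k}{D_k}=M_k+\Delta_k,\qquad M_k=\sum_{i=1}^k\frac{\xi_i-1}{m_i},
\]
where $\Delta_k$ is a random variable with
$E|\Delta_k|\le C(\varepsilon_n\sqrt p/n+p/n^2)$.
\end{lemma}

\begin{proof}
On $\Omega_n$ every $V_k$ is positive, so linear independence follows by
induction on $k$. The orthogonal complement of $\bx_1,\ldots,\bx_{k-1}$ is then
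the orthogonal sum of $\mathbb R\bu_k$ and the range of $\bQ_k$. The component
$\bw$ of $\bx_k$ in this complement thus satisfies $\|\bw\|^2=\xi_k+V_k$ and
$(\br_{k-1}^T\bw)^2=D_{k-1}\xi_k$. Since $\br_k$ is $\br_{k-1}$ minus its
projection on $\bw$,
\begin{equation}\label{rec}
D_k=D_{k-1}-\frac{D_{k-1}\xi_k}{\xi_k+V_k}=\frac{D_{k-1}}{1+F_k/m_k}.
\end{equation}
Also $D_0=n$ and $\prod_{i\le k}(1+1/m_i)=n/(n-k)$. Hence on $\Omega_n$
\[
\log\frac{n-k}{D_k}
=\sum_{i=1}^k\Bigl[\log\Bigl(1+\frac{F_i}{m_i}\Bigr)
-\log\Bigl(1+\frac1{m_i}\Bigr)\Bigr]=M_k+\Delta_k,
\]
where, with $\phi(t)=\log(1+t)-t$,
\[
\Delta_k:=\sum_{i=1}^k\frac{\eta_i-E_{i-1}\eta_i}{m_i}
+\sum_{i=1}^k\frac{E_{i-1}\eta_i}{m_i}
+\sum_{i=1}^k\Bigl[\phi\Bigl(\frac{F_i}{m_i}\Bigr)
-\phi\Bigl(\frac1{m_i}\Bigr)\Bigr].
\]

The first sum has orthogonal terms, so its $L^2$ norm is at most
$C\varepsilon_n\sqrt p/n$. For the second, apply $E_{i-1}$ to the identity in
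(\ref{eta}). By (\ref{mom}), (\ref{low}) and the Cauchy--Schwarz inequality,
\[
E|E_{i-1}\eta_i|\le\frac Cn+\frac{C\varepsilon_n}{\sqrt n}+\frac Cn .
\]
So the second sum has $L^1$ norm at most $C(p/n^2+\varepsilon_np/n^{3/2})$, and
$p/n^{3/2}\le\sqrt p/n$. The third sum has $L^1$ norm at most $Cp/n^2$, because
$|\phi(t)|\le t^2$ for $t\ge0$.
\end{proof}

By (\ref{mom}) we have $EM_k^2\le C/n$. The crude bound $\varepsilon_n\le C$
therefore gives $E|M_k+\Delta_k|\le C/\sqrt n$. Now $0\le D_k\le n$, and
$|a-b|\le|\log(a/b)|$ for $a,b\in(0,1]$. Taking $a=(n-k)/n$ and $b=D_k/n$ on
$\Omega_n$, and using (\ref{good}) off $\Omega_n$, we obtain the law of large
numbers
\begin{equation}\label{lln}
E|D_k-(n-k)|\le C\sqrt n,\qquad 0\le k\le p .
\end{equation}

\section{Flatness of $\br_k$ and the tail of $\xi_k$}\label{sec:flat}

\subsection{Proof of Lemma \ref{flat}}

Since $\|\br_k\|_\infty^2\le n$, we may assume that $n$ is large. Split
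$\{1,\ldots,n\}$ into at most $2n^{1/4}$ blocks, each of size at most
$2n^{3/4}$. For a block $B$, let $D_k^B$ be the minimum in (\ref{defD}) when
the observations $\bs_j$, $j\in B$, are deleted. The vector $\bb$ that is
optimal for the whole sample is a candidate for the reduced sample, so
$\sum_{j\notin B}r_{kj}^2\ge D_k^B$. In other words,
\[
\sum_{j\in B}r_{kj}^2\le D_k-D_k^B .
\]
Every coordinate lies in some block, and therefore
\[
\|\br_k\|_\infty^2\le\max_B(D_k-D_k^B)
\le2n^{3/4}+|D_k-(n-k)|+\sum_B\bigl|D_k^B-(n-|B|-k)\bigr| .
\]
For large $n$ we have $p\le\frac{1+\gamma}2(n-|B|)$, so (\ref{lln}) applies to
each reduced sample. Taking expectations gives
$E\|\br_k\|_\infty^2\le2n^{3/4}+C\sqrt n+Cn^{1/4}\sqrt n\le Cn^{3/4}$. \qed

\subsection{The tail of $\xi_k$ and the limit of $\varepsilon_n$}
\label{sec:tail}

Either $\bu_k=\one/\sqrt n$ or
$D_{k-1}\|\bu_k\|_\infty^2=\|\br_{k-1}\|_\infty^2$. As $\|\bu_k\|_\infty\le1$,
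in both cases
\[
m_{k-1}\|\bu_k\|_\infty^2\le1+\|\br_{k-1}\|_\infty^2+|D_{k-1}-m_{k-1}| .
\]
Lemma \ref{flat} and (\ref{lln}) now yield
\begin{equation}\label{uflat}
E\|\bu_k\|_\infty^2\le Cn^{-1/4},\qquad 1\le k\le p .
\end{equation}

Let $Z\sim N(0,1)$. Apply Lemma \ref{be} conditionally on $\cF_{k-1}$, and note
that $\sum_j|u_{kj}|^3\le\|\bu_k\|_\infty$. This gives
\[
\sup_y|P(\bu_k^T\bx_k\le y)-P(Z\le y)|\le CE\|\bu_k\|_\infty\le Cn^{-1/8}.
\]
Take $t=p^{1/16}$. Since $E\min(\xi_k^2,t)=\int_0^tP(\xi_k^2>y)\,dy$, it
follows that
\[
E\min(\xi_k^2,t)\ge E\min(Z^4,t)-Ctn^{-1/8}.
\]
On the other hand, $E\xi_k^2\le EZ^4+Cn^{-1/4}$ by (\ref{mom}) and
(\ref{uflat}). Subtracting, and using $E(Z^4-t)_+\le EZ^8/t$, we get
\begin{equation}\label{tail}
E(\xi_k^2-t)_+\le C(t^{-1}+tn^{-1/8}+n^{-1/4})\le Cp^{-1/16},
\qquad 1\le k\le p .
\end{equation}
Finally, the inequality in (\ref{eta}) implies
$\eta_k^2\le(\xi_k^2-t)_++4t\delta_k^2$. So, by (\ref{mom}) and (\ref{tail}),
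\begin{equation}\label{eps}
\varepsilon_n^2\le Cp^{-1/16}+Ct/n\le Cp^{-1/16}.
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{sec:proof}

Invertibility of $\cS$ with probability tending to one follows from Lemma
\ref{approx} and (\ref{good}). Put $\sigma_n^2=2\sum_{k\le p}m_k^{-2}$. Then
\begin{equation}\label{sig}
\sigma_n^2\sim2\sum_{k=1}^p\frac1{m_k(m_k+1)}
=\frac2{n-p}-\frac2n=\frac{2c_n}{n(1-c_n)},
\end{equation}
so $\sigma_n$ is of exact order $\sqrt p/n$. We check the two conditions of
Lemma \ref{mclt} for the martingale differences
$\zeta_k=(\xi_k-1)/(\sigma_nm_k)$, whose sum is $M_p/\sigma_n$.

Condition (i) holds because, by (\ref{mom}) and (\ref{uflat}),
\[
E\Bigl|\sum_{k=1}^pE_{k-1}\zeta_k^2-1\Bigr|
\le\sum_{k=1}^p\frac{E|E_{k-1}\xi_k^2-3|}{\sigma_n^2m_k^2}\le Cn^{-1/4}.
\]
For condition (ii), fix $a>0$ and note that $\zeta_k^2\le C(\xi_k-1)^2/p$. For
large $n$, the event $|\zeta_k|\ge a$ therefore forces $\xi_k^2\ge2t$, where
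$t=p^{1/16}$, and then $(\xi_k-1)^2\le\xi_k^2\le2(\xi_k^2-t)_+$. By
(\ref{tail}),
\[
\sum_{k=1}^pE\zeta_k^2I(|\zeta_k|\ge a)
\le C\max_{k\le p}E(\xi_k^2-t)_+\to0 .
\]
Hence $M_p/\sigma_n\dto N(0,1)$.

By Lemma \ref{approx} and (\ref{eps}),
$E|\Delta_p|/\sigma_n\le C(\varepsilon_n+\sqrt p/n)\to0$. Thus
$W_n=M_p+\Delta_p$ satisfies $W_n/\sigma_n\dto N(0,1)$. Since $\sigma_n\to0$,
also $(e^{W_n}-1)/\sigma_n\dto N(0,1)$. On $\Omega_n$, (\ref{TD}) and Lemma
\ref{approx} give
\[
\frac{T^2}n-\frac{c_n}{1-c_n}=\frac n{D_p}-\frac n{n-p}
=\frac{e^{W_n}-1}{1-c_n}.
\]
In view of (\ref{good}) and (\ref{sig}), this proves the theorem. \qed

\section*{Appendix: Some lemmas}

\begin{lemma}[Burkholder; {\cite[Theorem 2.10]{HH}}]\label{burk}
There is an absolute constant $C_0$ such that real martingale differences
$d_1,\ldots,d_n$ satisfy
\[
E\Bigl(\sum_jd_j\Bigr)^4\le C_0E\Bigl(\sum_jd_j^2\Bigr)^2
\le C_0\Bigl(\sum_j(Ed_j^4)^{1/2}\Bigr)^2 .
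\]
(The second inequality is the triangle inequality in $L^2$.)
\end{lemma}

\begin{lemma}[Berry--Esseen; {\cite[Section XVI.5]{Fel}}]\label{be}
Let $Y_1,\ldots,Y_n$ be independent with mean zero and $\sum_jEY_j^2=1$, and
let $Z\sim N(0,1)$. Then
\[
\sup_y\Bigl|P\Bigl(\sum_jY_j\le y\Bigr)-P(Z\le y)\Bigr|\le6\sum_jE|Y_j|^3 .
\]
\end{lemma}

\begin{lemma}[Martingale CLT; {\cite[Theorem 35.12]{Bil}}]\label{mclt}
For each $n$, let $\zeta_{n1},\ldots,\zeta_{np_n}$ be real square-integrable
martingale differences for a filtration $(\cF_{nk})_k$. Assume that, as
$n\to\infty$,
\begin{enumerate}
\item[(i)] $\sum_kE(\zeta_{nk}^2\mid\cF_{n,k-1})\to1$ in probability;
\item[(ii)] $\sum_kE\zeta_{nk}^2I(|\zeta_{nk}|\ge a)\to0$ for every $a>0$.
\end{enumerate}
Then $\sum_k\zeta_{nk}\dto N(0,1)$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{BMP}
Bai, Z. D., Miao, B. Q. and Pan, G. M. (2007).
On asymptotics of eigenvectors of large sample covariance matrix.
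\emph{Ann. Probab.} \textbf{35} 1532--1572.

\bibitem{BS}
Bai, Z. D. and Silverstein, J. W. (2004).
CLT for linear spectral statistics of large-dimensional sample covariance
matrices. \emph{Ann. Probab.} \textbf{32} 553--605.

\bibitem{BPZ}
Bao, Z., Pan, G. and Zhou, W. (2015).
The logarithmic law of random determinant.
\emph{Bernoulli} \textbf{21} 1600--1628.

\bibitem{Bil}
Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed.
Wiley, New York.

\bibitem{DD}
D\"ornemann, N. and Dette, H. (2022).
Fluctuations of the diagonal entries of a large sample precision matrix.
arXiv:2211.00474.

\bibitem{Fel}
Feller, W. (1971).
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed. Wiley, New York.

\bibitem{Gir}
Girko, V. L. (1998).
A refinement of the central limit theorem for random determinants.
\emph{Theory Probab. Appl.} \textbf{42} 121--129.

\bibitem{HH}
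Hall, P. and Heyde, C. C. (1980).
\emph{Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem{Hot}
Hotelling, H. (1931). The generalization of Student's ratio.
\emph{Ann. Math. Statist.} \textbf{2} 360--378.

\bibitem{LPZ}
Li, Y., Pan, G. and Zhou, W. (2026).
When is Hotelling's $T^2$ asymptotically $F$-distributed? arXiv:2610.12903.

\bibitem{MP}
Mar\v{c}enko, V. A. and Pastur, L. A. (1967).
Distribution of eigenvalues for some sets of random matrices.
\emph{Math. USSR-Sb.} \textbf{1} 457--483.

\bibitem{NV}
Nguyen, H. H. and Vu, V. (2014). Random matrices: Law of the determinant.
\emph{Ann. Probab.} \textbf{42} 146--167.

\bibitem{PZ}
Pan, G. M. and Zhou, W. (2011).
Central limit theorem for Hotelling's $T^2$ statistic under large dimension.
\emph{Ann. Appl. Probab.} \textbf{21} 1860--1910. arXiv:0802.0082.

\bibitem{Roy}
Roy, J. (1958). Step-down procedure in multivariate analysis.
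\emph{Ann. Math. Statist.} \textbf{29} 1177--1187.

\end{thebibliography}
\end{document}
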